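\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\title{Renormalization and Limit Laws for the Discrepancy of $\{n\theta\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The extreme discrepancy sums of $\{n\theta\}$ are followed through the first-return renormalization of the rotation, each level of which contributes an explicit amount. For random $\theta$ we obtain the limit distributions behind Kesten's theorems of 1964: after centering and division by $\log N$, both the discrepancy and its running maximum converge to totally skewed stable laws of index one. A further application is the joint limit law of the largest and smallest discrepancy sums of a fixed interval of any irrational length. This answers three questions of Borda.
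\end{abstract}
\maketitle

\section{Introduction}

Let $\theta\in(0,1)$ be irrational and $0\le r\le 1$. The \textit{discrepancy sums} of the interval $[0,r)$ are
\[S_N(r)=\#\{1\le j\le N:\{j\theta\}<r\}-Nr.\]
Their extremes may be taken over the interval or over time:
\begin{gather*}
D_N^+=\sup_r S_N(r),\qquad D_N^-=-\inf_r S_N(r),\\
M_N(r)=\max_{0\le j\le N}S_j(r),\qquad m_N(r)=\min_{0\le j\le N}S_j(r).
\end{gather*}
The (unnormalized) \textit{discrepancy} of $\theta,2\theta,\ldots,N\theta$ is $D_N=D_N^++D_N^-$, and the \textit{star discrepancy} is $D_N^*=\max(D_N^+,D_N^-)$. Their typical size was found by Kesten \cite{K64}: in measure,
\begin{equation}\label{kesten}
\frac{D_N}{\log N\log\log N}\to\frac{2}{\pi^2},\qquad \frac{\max_{j\le N}D_j}{\log N\log\log N}\to\frac{3}{\pi^2}.
\end{equation}
Borda \cite[\S2]{B} poses as an open problem whether the two errors in \eqref{kesten}, taken on the scale $\log N$, have nondegenerate limit distributions. In the same section he finds the joint limit law of $M_N(r)$ and $m_N(r)$ for rational $r$, and asks whether it holds for irrational $r$. We answer all three questions affirmatively.

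We write $\theta=[a_1,a_2,\ldots]$, with convergents $p_k/q_k$. Also $\|x\|$ is the distance from $x$ to $\Z$, $e(x)=e^{2\pi ix}$, and $\gamma$ is Euler's constant. By a \textit{random} $\theta$ we mean one with any fixed absolutely continuous distribution on $(0,1)$, and $\Rightarrow$ is convergence in distribution as $N\to\infty$. Let $X,X_1,X_2$ be independent stable variables with characteristic function
\[\exp\Big(-|s|-\frac{2i}{\pi}s\log|s|\Big),\]
and put
\[E_N=\frac{\log N}{\pi^2}\Big(\log\log N+\frac53-\gamma-\log 2\pi\Big).\]
The main result determines the fluctuations of the discrepancy completely.

\begin{theorem}\label{thm1}
For random $\theta$,
\[\frac{2\pi}{\log N}\big(D_N^+-E_N,\ D_N^--E_N\big)\Rightarrow(X_1,X_2).\]
Consequently $2\pi(D_N^*-E_N)/\log N\Rightarrow\max(X_1,X_2)$, and
\[\frac{D_N-\frac{2}{\pi^2}\log N\log\log N}{\log N}\Rightarrow\frac{X}{\pi}+\frac{2}{\pi^2}\Big(\frac53-\gamma-\log\pi\Big).\]
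\end{theorem}

The running maximum obeys a law of the same type.

\begin{theorem}\label{thm2}
There is an absolute constant $\kappa\in[0,1]$ such that for random $\theta$,
\[\frac{\max_{j\le N}D_j-\frac{3}{\pi^2}\log N\log\log N}{\log N}\Rightarrow\frac{3X}{2\pi}+\frac{3}{\pi^2}\Big(\log\frac6\pi-\gamma-4\kappa\log2\Big).\]
\end{theorem}

The constant $\kappa$ is given by the variational formula \eqref{kappa}; we do not evaluate it in closed form. The last result needs no Diophantine condition.

\begin{theorem}\label{thm3}
For every irrational $r\in(0,1)$ and random $\theta$,
\[\frac{2\pi}{\log N}\big(M_N(r)-E_N,\ -m_N(r)-E_N\big)\Rightarrow(X_1,X_2).\]
\end{theorem}

A level-by-level accounting of extreme sums appears in work of Ralston \cite{R}, who treats $r=1/2$. He induces the rotation repeatedly, so that the orbit is generated by a sequence of substitutions. He then shows that each substitution raises the maximal sum or lowers the minimal sum by an amount read off from the current partial quotient. We give a similar accounting with a free parameter $\beta$. Up to a bounded correction, level $k$ contributes
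\[a_{k+1}\{q_k\beta\}(1-\{q_k\beta\}),\]
to the maximum if $k$ is even and to the minimum if $k$ is odd. The choice $\beta=r$ gives $M_N(r)$ and $m_N(r)$, and the choice $\beta=N\theta$ gives $D_N^\pm$.

Explicit formulas of this kind are due to Schoissengeier \cite{S} for the discrepancy and to Ro\c cadas and Schoissengeier \cite{RS} for the extremes in time. We claim no novelty for Corollary \ref{formulas}, but give a short proof of the form we need. The stable law for sums of partial quotients is classical; see \cite{H}. Separating a few large resonant terms from the rest goes back to Kesten \cite{K60}, and the Poisson description of those terms is used by Dolgopyat and Fayad \cite{DF}. The new work concerns the \textit{marks} $q_k\beta\bmod 1$. For rational $r$, as in \cite{B}, they take finitely many values and mix exponentially fast. Here the situation is different:
\begin{itemize}
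\item for $\beta=N\theta$, the mark of level $k$ depends on partial quotients far beyond level $k$;
\item for irrational $\beta=r$, no rate of equidistribution is assumed, yet the centering needs a relative error $o(1/\log\log N)$;
\item for the running maximum, $\beta$ is optimized over all levels at once, and the bounded loss at each level is visible on the scale $\log N$.
\end{itemize}

\section{Cylinders, Mixing, and Scales}

The facts quoted without proof in this section may be found in \cite{IK}. The symbols $\P$ and $\E$ refer to Lebesgue measure on $(0,1)$, and $o_\P$ to convergence in measure. Let $T$ be the Gauss map and $\mu$ the Gauss measure. With $p_{-1}=q_0=1$ and $q_{-1}=p_0=0$, put
\[\theta_k=T^k\theta,\qquad \delta_k=|q_k\theta-p_k|,\qquad y_k=q_{k-1}/q_k=[a_k,\ldots,a_1].\]
Then
\begin{equation}\label{cf}
q_k\theta-p_k=(-1)^k\delta_k,\quad \delta_k=\theta_k\delta_{k-1},\quad \frac1{2q_k}\le\delta_{k-1}\le\frac1{q_k},\quad q_{k+2}\ge2q_k.
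\end{equation}
Let $\F_k$ be the $\sigma$-algebra generated by $a_1,\ldots,a_k$. Its atoms, the \textit{cylinders of rank $k$}, are intervals of length $1/(q_k(q_k+q_{k-1}))$. Hence, for $t\ge1$,
\begin{equation}\label{cond}
\begin{gathered}
\P(a_{k+1}=a\mid\F_k)=\frac{1+y_k}{(a+y_k)(a+1+y_k)},\\
\frac1{t+1}\le\P(a_{k+1}>t\mid\F_k)\le\frac2t.
\end{gathered}
\end{equation}
The Gauss--Kuzmin--L\'evy theorem gives absolute constants $C$ and $\omega<1$ such that, for $k,l\ge0$ and any integrable function $U$ of the $a_j$ with $j>k+l$,
\begin{equation}\label{mix}
\Big|\E[U\mid\F_k]-\int U\,d\mu\Big|\le C\omega^l\int|U|\,d\mu.
\end{equation}
The natural extension of $T$ is mixing. So for almost every $\theta$, both $(y_{2k})$ and $(y_{2k+1})$ are equidistributed with respect to $\mu$.

Put $\lambda=-\int\log\theta\,d\mu=\pi^2/(12\log2)$, and note that $\lambda>1$. For large $N$ we always write
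\[L=\log N,\qquad n=\lfloor L/\lambda-L^{3/4}\rfloor,\qquad n'=\lceil L/\lambda+L^{3/4}\rceil.\]
Let $\Omega$ be the event that $|\log q_k-\lambda k|\le L^{2/3}$ for all $k\le2L$. On $\Omega$ we have $q_n\le N\le q_{n'}$.

\begin{lemma}\label{scales}
For every $A>0$ we have $\P(\Omega^c)=O_A(L^{-A})$. Moreover $\sum_{n<k\le n'}a_k=o_\P(L)$.
\end{lemma}
\begin{proof}
Let $Y=-\sum_{l<k}\log\theta_l$. By \eqref{cf} and \eqref{mix},
\[\E[Y\mid\F_j]=\log q_j+\lambda(k-j)+O(1)\qquad(0\le j\le k).\]
The increments of this martingale are $O(1+\log a_j)$, so each of their moments is bounded uniformly in $j$. Burkholder's inequality gives $\|\log q_k-\lambda k\|_{p}=O_p(\sqrt k)$ for all finite $p\ge2$, and Markov's inequality gives the first claim.

By \eqref{cond}, the probability that some $a_k$ with $n<k\le n'$ exceeds $L$ is $O(L^{-1/4})$. The sum of those which do not has mean $O(L^{3/4}\log L)$.
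\end{proof}

\begin{lemma}\label{signs}
Let $(b,b')\in\Z^2\setminus\{0\}$ and $J=|b|+|b'|$. For $k\ge J$,
\[q_{k-J}\le|bq_k+b'q_{k-1}|\le Jq_k.\]
\end{lemma}
\begin{proof}
The upper bound is clear. Rewriting the expression in terms of $q_{k-1},q_{k-2}$ replaces $(b,b')$ by $(ba_k+b',b)$. If both pairs have entries of strictly opposite signs, then $|b|+|b'|$ has decreased. After at most $J-1$ steps we therefore reach a nonzero pair whose entries have nonnegative product, and the lower bound follows.
\end{proof}

\section{The Renormalization Procedure}

In this section and the next, all implied constants are absolute. Let
\[\psi(x)=\{x\}-\tfrac12,\qquad V(x)=\{x\}(1-\{x\})=\tfrac14-\psi(x)^2,\]
so that $V'=-2\psi$ off $\Z$. With $F_N(x)=\sum_{j=1}^N\psi(x+j\theta)$ we have
\begin{equation}\label{SF}
S_N(r)=F_N(-r)-F_N(0).
\end{equation}
All the induced rotations can be seen along one line. Fix $x$, and for $k\ge-1$ let
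\[\ell_k(t)=q_kx+(q_k\theta-p_k)t,\qquad\text{so that}\qquad\ell_{k+1}=a_{k+1}\ell_k+\ell_{k-1}.\]
At the successive times when $\ell_{k-1}(t)\in\Z$, the points $\ell_k(t)\bmod1$ form an orbit of the rotation by $(-1)^k\theta_k$. For $k=0$ this is the orbit of $x$. The orbit of level $k+1$ is, after rescaling, the first-return orbit of level $k$ to an arc of length $\theta_k$. Each of its steps is substituted by a block of $a_{k+1}$ or $a_{k+1}+1$ steps of level $k$.

The total effect of $K$ such substitutions on the sums is recorded by
\begin{equation}\label{Phi}
\Phi_K(x)=-\sum_{k=0}^{K-1}(-1)^k\Big(\frac{a_{k+1}}2V(q_kx)+\psi(q_kx)\psi(q_{k+1}x)\Big).
\end{equation}
This is essentially the continued fraction expansion of a generalized Dedekind sum \cite{Kn}, and \eqref{step} below is a form of the classical reciprocity law.

\begin{proposition}\label{renorm}
For $0\le N\le q_K$ and all $x$,
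\[F_N(x)=\Phi_K(x+N\theta)-\Phi_K(x)+O(1).\]
\end{proposition}
\begin{proof}
Both sides are right-continuous in $x$, so assume $x\notin\mathbb Q+\theta\Z$. Then two consecutive $\ell_k$ are never integers at the same time. Let $I=[\eta,N+\eta]$ with $\eta>0$ small, and write $[g]_I=g(N+\eta)-g(\eta)$. The sum at level $k$ is
\[F^{(k)}=\sum_{t\in I:\ \ell_{k-1}(t)\in\Z}\psi(\ell_k(t)).\]
Thus $F^{(0)}=F_N(x)$. Since $N\delta_{K-1}\le1$, the sum $F^{(K)}$ has at most two terms.

We compute the increment of $\psi(\ell_{k-1})\psi(\ell_k)$ over $I$. As $\ell_k'=-\theta_k\ell_{k-1}'$, the continuous part is $[V(\ell_k)/(2\theta_k)+\theta_kV(\ell_{k-1})/2]_I$. The jumps at $\ell_{k-1}\in\Z$ contribute $(-1)^kF^{(k)}$. When $\ell_k\in\Z$ we have $\psi(\ell_{k-1})=\psi(\ell_{k+1})$, so those jumps contribute $-(-1)^kF^{(k+1)}$. Therefore
\begin{equation}\label{step}
F^{(k)}-F^{(k+1)}=(-1)^k\Big[\psi(\ell_{k-1})\psi(\ell_k)-\frac{V(\ell_k)}{2\theta_k}-\frac{\theta_kV(\ell_{k-1})}2\Big]_I.
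\end{equation}
Sum over $0\le k<K$, use $1/\theta_k-\theta_{k+1}=a_{k+1}$, and let $\eta\to0$. Since $\ell_k(0)=q_kx$ and $\ell_k(N)\equiv q_k(x+N\theta)\bmod1$, we obtain the claim, up to a bounded number of bounded terms from the first and last levels.
\end{proof}

\begin{lemma}\label{regular}
If $|x-x'|\le2/q_K$, then $\Phi_K(x)-\Phi_K(x')=O(1)$.
\end{lemma}
\begin{proof}
Write $\psi_k=\psi(q_kx)$. Where no $q_kx$ is an integer,
\[\Phi_K'(x)=-\sum_{k<K}(-1)^k(q_{k-1}\psi_k+q_k\psi_{k+1})=(-1)^Kq_{K-1}\psi_K.\]
At $x\in\Z$ each product $\psi_k\psi_{k+1}$ is continuous. At $x\notin\Z$, the indices $k$ with $q_kx\in\Z$ are positive and nonadjacent. If such an index is less than $K$, then $\psi_{k-1}=\psi_{k+1}$ there, and the jumps of the two products containing $\psi_k$ cancel. So $\Phi_K$ jumps only when $q_Kx\in\Z$, and then by at most $1/2$.
\end{proof}

\section{The Arithmetic of the Extreme Sums}

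For $i\in\{0,1\}$ define
\[A_K^i(\beta)=\sum_{\substack{0\le k<K\\k\equiv i\bmod2}}a_{k+1}V(q_k\beta),\qquad R_K(\beta)=\sum_{0\le k<K}(-1)^k\psi(q_k\beta)\psi(q_{k+1}\beta),\]
and $W_K=A_K^0+A_K^1$. Note that $-\Phi_K=\frac12(A_K^0-A_K^1)+R_K$ and $\Phi_K(0)=O(1)$. The next proposition says that the contributions of the levels to the extremes add up, with an error that does not accumulate.

\begin{proposition}\label{extreme}
For every real $\beta$, the supremum and the infimum over $x$ of $\Phi_K(x+\beta)-\Phi_K(x)$ are $\frac12W_K(\beta)+O(1)$ and $-\frac12W_K(\beta)+O(1)$, respectively.
\end{proposition}
\begin{proof}
Replacing $\beta$ by $-\beta$ reduces the infimum to the supremum. The statement involves only $a_1,\ldots,a_K$, and appending a partial quotient $1$ changes $\Phi_K$ and $W_K$ by $O(1)$. So assume that $K$ is even.

For $k\ge-1$, let $(z_k,z_k')$ be $(\{q_kx\},\{q_k(x+\beta)\})$ if $k$ is even, and the reversed pair if $k$ is odd. Put
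\[\tau_k=\{(-1)^{k+1}q_k\beta\},\qquad\sigma_k=z_k-z_k'.\]
Then $\sigma_k=\tau_k$ if $z_k\ge\tau_k$, and $\sigma_k=\tau_k-1$ otherwise. In both cases
\[V(z_k)-V(z_k')=V(\tau_k)-2\sigma_k(z_k-\tau_k).\]
For either parity of $k$, the $k$th term of $\Phi_K(x+\beta)-\Phi_K(x)$ is
\[\frac{a_{k+1}}2\big(V(z_k)-V(z_k')\big)+\psi(z_k)\psi(z_{k+1}')-\psi(z_k')\psi(z_{k+1}).\]
The last two products combine to $\sigma_k\psi(z_{k+1})-\sigma_{k+1}\psi(z_k)$. Summing,
\begin{equation}\label{loss}
\begin{gathered}
\Phi_K(x+\beta)-\Phi_K(x)=\tfrac12W_K(\beta)-\sum_{0\le k<K}\sigma_kd_k+O(1),\\
d_k=a_{k+1}(z_k-\tau_k)+z_{k-1}-z_{k+1}.
\end{gathered}
\end{equation}
Now $z_k-\tau_k\equiv z_k'\bmod 1$, and $z_{k-1},z_k',z_{k+1}$ all come from the same one of the two points $x$, $x+\beta$. So $d_k$ is an integer. As $|z_{k-1}-z_{k+1}|<1$, we get $d_k\ge0$ when $z_k\ge\tau_k$, and $d_k\le0$ otherwise. Hence $\sigma_kd_k\ge0$, which is the upper bound.

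It remains to find $x$ with every $d_k=0$. Consider the real linear system
\begin{equation}\label{system}
z_{k+1}-z_{k-1}=a_{k+1}(z_k-\tau_k)\quad(0\le k<K),\qquad z_{-1}=0,\quad z_K=\tau_K.
\end{equation}
It has a unique solution, since the homogeneous recursion with $z_{-1}=0$ gives $z_K=q_Kz_0$. The number $c_k=a_{k+1}\tau_k+\tau_{k+1}-\tau_{k-1}$ is an integer in $(-1,a_{k+1}+1)$, so $0\le c_k\le a_{k+1}$. With $v_k=z_k-\tau_k$, the system gives $a_{k+1}z_k=c_k+v_{k+1}-v_{k-1}$ and $v_{-1}=v_K=0$. Using \eqref{system} again,
\[a_{k+1}z_k+\frac{z_k-z_{k+2}}{a_{k+2}}+\frac{z_k-z_{k-2}}{a_k}=c_k\qquad(0\le k<K),\]
where the first fraction is absent for $k=K-1$ and the second for $k=0$.

A negative minimum of $z$ would contradict $c_k\ge0$. Suppose the maximum is at least $1$ and is attained at $k$. Then $c_k\le a_{k+1}$ forces the fractions present to vanish. The maximum propagates down to $z_{-1}$ if $k$ is odd, and up to $z_K$ if $k$ is even, which is absurd. Thus $0\le z_k<1$ throughout. The sequence attached to $x=z_0$ satisfies the recursion in \eqref{system} modulo one, with the same two initial values. So it equals this solution, and all its $d_k$ vanish.
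\end{proof}

\begin{corollary}\label{formulas}
For $1\le N\le q_K$ and $0<r<1$, up to errors $O(1)$,
\begin{align*}
D_N^+&=A_K^0(N\theta)+R_K(N\theta),& D_N^-&=A_K^1(N\theta)-R_K(N\theta),\\
M_{q_K}(r)&=A_K^0(r)+R_K(-r),& -m_{q_K}(r)&=A_K^1(r)-R_K(-r).
\end{align*}
In particular $D_N=W_K(N\theta)+O(1)$.
\end{corollary}
\begin{proof}
By \eqref{SF} and Proposition \ref{renorm},
\[S_N(r)=\Phi_K(N\theta-r)-\Phi_K(-r)-\Phi_K(N\theta)+O(1).\]
For the first line, vary $r$ and apply Proposition \ref{extreme} with $\beta=N\theta$. For the second, vary $N$ and apply it with $\beta=-r$. The points $N\theta$, $1\le N\le q_K$, come within $2/q_K$ of every point of the circle, which suffices by Lemma \ref{regular}.
\end{proof}

\begin{example}
Let $\theta=[2,2,2,\ldots]$ and $r=1/2$. Then $q_k$ is odd exactly when $k$ is even, so $M_{q_K}(r)=K/4+O(1)$ and $m_{q_K}(r)=O(1)$. This agrees with \cite{R}, where the sums are twice ours and each substitution spans two levels and adds one to the maximum.
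\end{example}

\section{Sums of Marked Partial Quotients}

From now on $\beta$ is either $N\theta$ or a fixed irrational $r$, and $t_k=q_k\beta\bmod1$. We write $\sum^{(i)}$ for a sum over $0\le k<n$ with $k\equiv i\bmod2$. Let
\[f_k(t)=s_kV(t)+s,\]
where $s_k$ and $s$ are real and $s_k$ depends only on the parity of $k$. For a function $H$ put $\langle H(f)\rangle=\frac12\int_0^1\big(H(f_0(t))+H(f_1(t))\big)\,dt$. For $0<\varepsilon<1$ let
\begin{gather*}
\hat a_k=a_k\mathbf 1(a_k\le\varepsilon L),\qquad
\zeta_k=\mathbf 1(\varepsilon L<a_{k+1}\le L/\varepsilon)\big(e^{ia_{k+1}f_k(t_k)/L}-1\big),\\
\Lambda_\varepsilon=\frac{12}{\pi^2}\Big\langle\int_\varepsilon^{1/\varepsilon}(e^{ixf}-1)\frac{dx}{x^2}\Big\rangle.
\end{gather*}
A \textit{simple density} is a bounded probability density on $(0,1)$ that depends on finitely many partial quotients. We will verify the following conditions for both choices of $\beta$.

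\begin{itemize}
\item[(C1)] For $(b,b')\in\Z^2\setminus\{0\}$ and each $i$, we have $\sum^{(i)}e(bt_k+b't_{k-1})=o_\P(L)$.
\item[(C2)] For each $i$, the quantity $L^{-1}\sum^{(i)}\hat a_{k+1}(V(t_k)-\frac16)$ tends to zero in measure as $N\to\infty$ and then $\varepsilon\to0$.
\item[(C3)] For all $f$, $\varepsilon$ and every simple density $\varrho$, we have $\E\big[\varrho\prod_{k<n}(1+\zeta_k)\big]\to e^{\Lambda_\varepsilon}$.
\end{itemize}

\begin{proposition}\label{stable}
Assume \textup{(C1)--(C3)}. Then $R_n(\beta)=o_\P(L)$, and for random $\theta$,
\begin{gather}
\frac{2\pi}L\big(A_n^0(\beta)-E_N,\ A_n^1(\beta)-E_N\big)\Rightarrow(X_1,X_2),\label{marked}\\
\frac1{4L}\sum_{k=1}^na_k-\frac3{\pi^2}\log L\Rightarrow\frac{3X}{2\pi}+\frac3{\pi^2}\Big(\log\frac6\pi-\gamma\Big).\label{unmarked}
\end{gather}
\end{proposition}
\begin{proof}
By (C1) and approximation from above and below by trigonometric polynomials, the averages of any Riemann integrable function of $(t_k,t_{k-1})$ along either parity converge in measure to its integral. Applied to $\psi(t)\psi(t')$, this gives the first claim.

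Simple densities are dense in $L^1$ among probability densities, so assume that $\theta$ has a simple density $\varrho$. Let $Z=\sum_{k<n}a_{k+1}f_k(t_k)$, and let $\hat Z$ be the same sum with $\hat a_{k+1}$. By \eqref{cond}, outside an event of measure $O(\varepsilon)$,
\[e^{iZ/L}=e^{i\hat Z/L}\prod_{k<n}(1+\zeta_k).\]
Since $\mu(a_1\ge a)=\log_2(1+1/a)$, we have $\int\hat a_1\,d\mu=(\log(\varepsilon L)-1)/\log2+o(1)$. By \eqref{cond} and \eqref{mix}, the variance of $\sum^{(i)}\hat a_{k+1}$ is $O(\varepsilon L^2+L\log^2L)$. Now use $n=L/\lambda+O(L^{3/4})$, $\int_0^1V=1/6$ and (C2). They show that
\[\frac{\hat Z}L-\frac{12}{\pi^2}\langle f\rangle(\log L+\log\varepsilon-1)\]
tends to zero in measure as $N\to\infty$ and then $\varepsilon\to0$. We also have the classical limit, uniform for bounded real $u$,
\[\lim_{\varepsilon\to0}\Big(\int_\varepsilon^{1/\varepsilon}(e^{ixu}-1)\frac{dx}{x^2}+iu(\log\varepsilon-1)\Big)=-\frac\pi2|u|-iu(\log|u|+\gamma).\]
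With (C3), these give
\[\E\Big[\varrho\exp\Big(\frac{iZ}L-\frac{12i}{\pi^2}\langle f\rangle\log L\Big)\Big]\to\exp\Big(-\frac{12}{\pi^2}\Big\langle\frac\pi2|f|+if(\log|f|+\gamma)\Big\rangle\Big).\]
Take $s=0$. As $\int_0^1V\log V=-5/18$, the exponent on the right is
\[-\sum_{j=0,1}\Big(\frac{|s_j|}{2\pi}+\frac{is_j}{\pi^2}\big(\log|s_j|+\gamma-\tfrac53\big)\Big).\]
For $\sigma>0$, the variable $\sigma X+\frac{2\sigma}\pi(\log\sigma-c)$ has exponent $-\sigma|s|-\frac{2i\sigma}\pi s(\log|s|+c)$. So L\'evy's continuity theorem yields \eqref{marked}. Taking $f$ constant yields \eqref{unmarked} in the same way.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Here $\beta=N\theta$. The mark $t_k$ oscillates on the scale $1/(Nq_k)$, which is the length of a typical cylinder of rank
\[k^*=\tfrac12(k+L/\lambda).\]
Call $[k^*-4L^{2/3},\,k^*+4L^{2/3}]$ the \textit{window} of $k$. For $k<n$ we have $k^*-k\ge L^{3/4}/2$, so $k+1$ lies below this window when $N$ is large. The mark turns out to be almost independent of the partial quotients on both sides of its window.

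\begin{lemma}\label{window}
Let $k<n$, and let $h$ be an $\F_k$-measurable integer with $\big|\log|h|-\lambda k\big|\le2L^{2/3}$ on $\Omega$. Let $U$ and $U'$ be bounded by one, where $U$ depends only on the $a_j$ with $j$ below the window of $k$, and $U'$ only on those with $j$ above it. Then for every $A$,
\[\E[UU'e(hN\theta)]=O_A(L^{-A}).\]
\end{lemma}
\begin{proof}
Let $j_\pm=\lfloor k^*\pm3L^{2/3}\rfloor$ and $Y=Ue(hN\theta)$. On $\Omega$, for large $N$,
\[\frac{N|h|}{q_{j_+}^2}\le e^{-L^{2/3}},\qquad\frac{q_{j_-}^2}{N|h|}\le e^{-L^{2/3}}.\]
On a cylinder of rank $j_+$ that meets $\Omega$, both $U$ and $h$ are constant, so $Y$ oscillates by $O(e^{-L^{2/3}})$. The other cylinders lie in $\Omega^c$. By Lemma \ref{scales}, $Y$ is within $O(L^{-A})$ of $\E[Y\mid\F_{j_+}]$ in mean. Hence \eqref{mix} gives
\[\E[YU']=\E[Y]\int U'\,d\mu+O(L^{-A}).\]
On a cylinder of rank $j_-$ that meets $\Omega$, again $U$ and $h$ are constant, and the average of $e(hN\theta)$ is $O(q_{j_-}^2/(N|h|))$. So $\E[Y]=O(L^{-A})$.
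\end{proof}

\textit{Condition \textup{(C1)}.} Let $h_k=bq_k+b'q_{k-1}$. If $k-j$ exceeds a constant depending on $(b,b')$, Lemma \ref{signs} and \eqref{cf} give
\[q_{k-J}/2\le|h_k-h_j|\le2Jq_k.\]
Lemma \ref{window} then applies with $h=h_k-h_j$. So $\E\big|\sum^{(i)}e(h_kN\theta)\big|^2=O(L)$.

\textit{Condition \textup{(C2)}.} We use the Fourier series
\begin{equation}\label{fourier}
\frac16-V(t)=\frac1{2\pi^2}\sum_{b\ne0}\frac{e(bt)}{b^2}.
\end{equation}
Let $1\le|b|\le L$, and expand $\E\big|\sum^{(i)}\hat a_{k+1}e(bt_k)\big|^2$. The diagonal contributes $O(\varepsilon L^2)$ by \eqref{cond}. For $j<k$ of the same parity we have $q_{k-2}\le q_k-q_j\le q_k$. So Lemma \ref{window} applies with $h=b(q_k-q_j)$ and $U=\hat a_{j+1}\hat a_{k+1}/L^2$, and the off-diagonal terms total $o(1)$, uniformly in $b$. The frequencies $|b|>L$ together contribute $O(\varepsilon L)$ to the sum in (C2), since $\sum_{k<n}\hat a_{k+1}\le\varepsilon L^2$. By Minkowski's inequality, that sum has $L^2$-norm $O(\sqrt\varepsilon L)+o(1)$.

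\textit{Condition \textup{(C3)}.} Expand the product:
\[\E\Big[\varrho\prod_{k<n}(1+\zeta_k)\Big]=\sum_{j\ge0}\ \sum_{k_1<\cdots<k_j}\E[\varrho\,\zeta_{k_1}\cdots\zeta_{k_j}].\]
By \eqref{cond}, the event that all $a_{k_l+1}$ exceed $\varepsilon L$ has measure at most $(2/(\varepsilon L))^j$. So the $j$th inner sum is $O((4/\varepsilon)^j/j!)$, and it suffices to show that it tends to $\Lambda_\varepsilon^j/j!$ for each fixed $j$.

The same bound permits two simplifications. First, we may replace $e^{ixf_k(t)}-1$ by a Fej\'er mean in $t$ of large fixed degree. This is uniformly close to it for $\varepsilon\le x\le1/\varepsilon$ and has the same integral in $t$. Second, we may discard any $o(L^j)$ tuples. We discard those with $k_1<\sqrt L$, those with a gap $k_{l+1}-k_l<\sqrt L$, and those in which some $k_l+1$ lies in the window of another index.

For a remaining tuple, the expectation is a sum of boundedly many terms
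\[\E\Big[\varrho\prod_lg_l(a_{k_l+1})\ e\Big(N\theta\sum_lb_lq_{k_l}\Big)\Big],\]
with bounded functions $g_l$ and bounded integers $b_l$. Suppose some $b_l\ne0$, and let $k$ be the largest $k_l$ for which this happens. By the separation of the indices, $h=\sum_l b_lq_{k_l}$ satisfies $|h|\asymp q_k$. No $k_l+1$ lies in the window of $k$, so Lemma \ref{window} bounds the term by $O(L^{-j-1})$. Such terms are negligible in total.

If every $b_l=0$, then \eqref{mix} factors the term as
\[\prod_{l=1}^j\Big(\frac1{L\log2}\int_\varepsilon^{1/\varepsilon}\!\!\int_0^1(e^{ixf_{k_l}(t)}-1)\,dt\,\frac{dx}{x^2}\Big)+o(L^{-j}).\]
Since $n/(L\log2)\to12/\pi^2$, the sum over tuples tends to $\Lambda_\varepsilon^j/j!$. This proves (C3).

\smallskip
On $\Omega$ we may apply Corollary \ref{formulas} with $K=n'$. Replacing $n'$ by $n$ costs at most $\sum_{n<k\le n'}a_k=o_\P(L)$. By Proposition \ref{stable},
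\[D_N^+=A_n^0(N\theta)+o_\P(L),\qquad D_N^-=A_n^1(N\theta)+o_\P(L),\]
and \eqref{marked} gives the joint limit. The statement on $D_N^*$ follows at once. The one on $D_N$ follows because $X_1+X_2$ has the law of $2X+\frac4\pi\log2$. \qed

\begin{remark}
Corollary \ref{formulas} also gives $D_N^--D_N^+=2F_N(0)+O(1)$, so Theorem \ref{thm1} contains a Cauchy law for $F_N(0)/\log N$. This is the sum of \cite{K60} with its starting point fixed at zero, and we claim no novelty for that consequence.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

The function $W_K$ has Lipschitz constant at most $\sum_{k<K}a_{k+1}q_k\le2q_K$. The points $j\theta$, $1\le j\le q_K$, come within $2/q_K$ of every point. So Corollary \ref{formulas} gives
\begin{equation}\label{runmax}
\max_{j\le q_K}D_j=\max_\beta W_K(\beta)+O(1)=\frac14\sum_{k=1}^Ka_k-\min_\beta\sum_{k<K}a_{k+1}\psi(q_k\beta)^2+O(1).
\end{equation}
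To make the last minimum compatible with the renormalization, we free its initial condition. Let
\[G_K(\theta)=\min_w\sum_{0\le k<K}a_{k+1}\psi(w_k)^2,\]
where $w=(w_k)_{k\ge-1}$ ranges over sequences in $\R/\Z$ with $w_{k+1}=a_{k+1}w_k+w_{k-1}$.

\begin{lemma}\label{G}
The minimum in \eqref{runmax} is $G_K+O(1)$. Moreover $0\le G_K\le K$, and
\[G_{K+K'}\ge G_K+G_{K'}\circ T^K.\]
\end{lemma}
\begin{proof}
The sequences $(q_k\beta)$ are exactly the admissible $w$ with $w_{-1}=0$. Any admissible $w$ becomes one of these when we add $\{w_{-1}\}(q_k\theta-p_k)$ to $w_k$. As $\psi^2$ is $1$-Lipschitz, this changes the sum by at most $\sum_{k\ge0}a_{k+1}\delta_k\le2$. The last inequality follows by splitting the sum at level $K$.

For the upper bound, choose $\beta_0,\ldots,\beta_{K-1}$ successively with $q_k\beta_k\equiv1/2\bmod 1$ and $|\beta_k-\beta_{k-1}|\le1/(2q_k)$. For $\beta=\beta_{K-1}$ and $k<K$,
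\[|\psi(q_k\beta)|=\|q_k\beta-\tfrac12\|\le q_k\sum_{j>k}\frac1{2q_j}\le\frac{2q_k}{q_{k+1}}\le\frac2{a_{k+1}}.\]
So the $k$th term is at most $\min(a_{k+1}/4,\,4/a_{k+1})\le1$.
\end{proof}

By Kingman's theorem and the ergodicity of $T$, almost everywhere
\begin{equation}\label{kappa}
\frac{G_K}K\to\kappa:=\sup_{K\ge1}\frac1K\int G_K\,d\mu\in[0,1].
\end{equation}
On $\Omega$, the quantity $\max_{j\le N}D_j$ lies between the values of \eqref{runmax} for $K=n$ and $K=n'$. These differ by $o_\P(L)$, by Lemma \ref{scales}. Hence
\[\max_{j\le N}D_j=\frac14\sum_{k=1}^na_k-\frac{\kappa L}\lambda+o_\P(L).\]
The theorem follows from \eqref{unmarked}, whose hypotheses were verified in the previous section. \qed

\section{Proof of Theorem \ref{thm3}}

Now $\beta=r$ is a fixed irrational, and constants may depend on $r$. The mark $t_k$ is $\F_k$-measurable, so we can compare our sums with their conditional expectations, as in \cite{DR}. Two estimates are needed. The first is qualitative and contains (C1).

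\begin{lemma}\label{equi}
For continuous $g$ on $[0,1]$, $(b,b')\in\Z^2\setminus\{0\}$ and each $i$,
\[\sum\nolimits^{(i)}g(y_k)\,e(bt_k+b't_{k-1})=o_\P(L).\]
\end{lemma}
\begin{proof}
We begin with a non-concentration bound. A coprime pair $(q',q)$ equals $(q_{k-1},q_k)$ on at most two cylinders of positive rank, each of length at most $q^{-2}$. So $\sum_{k\ge1}\P(q_k=q)\le2/q$. Since $q_n\le N$ on $\Omega$, Weyl's theorem gives, for every fixed irrational $\xi$ and $0<\eta<1/2$,
\begin{equation}\label{weyl}
\sum_{k<n}\P(\|q_k\xi\|<\eta)\le O(1)+\sum_{q\le N,\ \|q\xi\|<\eta}\frac2q=(4\eta+o(1))L.
\end{equation}

By uniform approximation and scaling, we may replace $g(y_k)$ by a function $g_k$ of $a_{k-w+1},\ldots,a_k$ with $|g_k|\le1$. Here $w\ge|b|+|b'|$ is fixed. Let $h_k=bq_k+b'q_{k-1}$ and $Z_k=g_ke(h_kr)$. We show that $|\E Z_k\overline{Z_j}|$ tends to zero on average over $j<k<n$.

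Fix integers $A\ge 1$ and $w'>w$, and suppose $j\le k-w'$. For $k-w'\le l<k-w$, let $H_l$ be the event
\[a_{l+1}>A,\qquad a_{l+2},\ldots,a_k\le A.\]
These events are disjoint. By \eqref{cond}, the complement of their union has measure at most $2w/A+(1-\frac1{A+1})^{w'}$.

On $H_l$, fix all of $a_1,\ldots,a_k$ except $a=a_{l+1}$. This fixes $Z_j$ and $g_k$, and
\[h_k=a\,uq_l+\text{const},\qquad u=bQ+b'Q',\]
where $Q,Q'$ are the last two denominators of $[a_{l+2},\ldots,a_k]$. By Lemma \ref{signs}, $u\ne0$. The length $\nu(a)$ of the cylinder is the reciprocal of a product of two increasing affine functions of $a$ with nonnegative coefficients. So $\nu$ decreases, and $\sum_{a>A}\nu(a)\ge A\,\nu(A+1)/4$. By partial summation, the conditional mean of $Z_k\overline{Z_j}$ has modulus at most $2/(A\|uq_lr\|)$. Therefore
\[|\E Z_k\overline{Z_j}|\le\frac{2w}A+\Big(1-\frac1{A+1}\Big)^{w'}+\frac2{A\eta}+\sum_l\P\big(H_l\cap\{\|uq_lr\|<\eta\}\big).\]
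Split the last sum according to the finitely many values of $k-l$ and $(a_{l+2},\ldots,a_k)$. These patterns are disjoint, and each determines $u$. By \eqref{mix}, a pattern has conditional probability given $\F_l$ at most an absolute constant times its Gauss measure. Apply \eqref{weyl} to each $\xi=ur$. The average over $k<n$ of the last sum is then at most $C\eta+o(1)$, with $C$ absolute. Choosing $\eta$ small, then $A$ large, then $w'$ large, completes the proof.
\end{proof}

The second estimate is quantitative. It rests on an exact cancellation, related to Borda's observation \cite{B} that for rational $r\notin\Z$ the limiting mean of $V(q_kr)$ is always $1/6$.

\begin{lemma}\label{cancel}
For each $i$, we have $\sum^{(i)}(1+y_k)(V(t_k)-\frac16)=o_\P(L/\log L)$.
\end{lemma}
\begin{proof}
Let $\xi_k=(1+y_k)(\frac16-V(t_k))$ if $k\equiv i\bmod2$ and $q_k\le N$, and let $\xi_k=0$ otherwise. On $\Omega$, the sum $-\sum_k\xi_k$ differs from ours by $O(L^{3/4})$ bounded terms. So it suffices to prove $\E(\sum_k\xi_k)^2=O(L)$. Only $O(L)$ of the $\xi_k$ are non-zero, so it is enough to show that
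\begin{equation}\label{goal}
\E\sum_{j\equiv i,\ q_j\le N}|Y_j|=O(L),\qquad Y_j=\E\Big[\sum_{k>j}\xi_k\,\Big|\,\F_j\Big].
\end{equation}

Fix $j\equiv i\bmod2$, and put $y=y_j$ and $B=N/q_j$. Nonempty words $(a_{j+1},\ldots,a_k)$ of even length correspond bijectively to reduced fractions $P/Q=[a_{j+1},\ldots,a_k]$ in $(0,1)$, and $q_k=Qq_j+Pq_{j-1}$. The conditional probability of such a word, multiplied by $1+y_k$, is $(1+y)/(Q+Py)^2$. So by \eqref{fourier},
\[Y_j=\frac{1+y}{\pi^2}\sum_{d\ge1}\ \sum_{\substack{0<P<Q,\ \gcd(P,Q)=1\\Q+Py\le B}}\frac{\cos2\pi(dQt_j+dPt_{j-1})}{(dQ+dPy)^2}.\]
The terms with $d(Q+Py)>B$ contribute $O\big(\sum_dd^{-2}\log 2d\big)=O(1)$. In the remaining terms, $(dP,dQ)$ runs once through all integer pairs in a triangle, with no coprimality condition:
\[Y_j=\frac{1+y}{\pi^2}\sum_{\substack{0<P<Q\\Q+Py\le B}}\frac{\cos2\pi(Qt_j+Pt_{j-1})}{(Q+Py)^2}+O(1).\]
Partial summation in $Q$ bounds the sum by $O(\sum_PP^{-2}/\|t_j\|)$. Partial summation in $P$ bounds it by $O(\sum_QQ^{-2}/\|t_{j-1}\|)$. Together with the trivial bound,
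\[|Y_j|=O\big(\min(L,1/\epsilon_j)\big),\qquad\epsilon_j=\max(\|t_j\|,\|t_{j-1}\|).\]

Suppose that $\epsilon_j<\epsilon\le1/2$. Write $q_jr=c+\eta$ and $q_{j-1}r=c'+\eta'$, with $c,c'\in\Z$ and $|\eta|,|\eta'|<\epsilon$. The integer $d=c'q_j-cq_{j-1}=\eta q_{j-1}-\eta'q_j$ satisfies $|d|\le2\epsilon q_j$. Furthermore
\[\eta(q_{j-1}\theta-p_{j-1})-\eta'(q_j\theta-p_j)\equiv\pm r+d\theta\pmod1,\]
so $\|r\pm d\theta\|\le2\epsilon/q_j$. If $H\le q_j<2H$ with $H>1/\|r\|$, this forces $d\ne0$. There are at most $8\epsilon H$ possible values of $\pm d$, and each confines $\theta$ to a set of measure at most $4\epsilon/H$. Hence
\[\P\big(\epsilon_j<\epsilon\text{ for some }j\text{ with }H\le q_j<2H\big)\le32\epsilon^2.\]
Each such dyadic range contains at most two $q_j$, so it contributes $O(1)$ to \eqref{goal}. There are $O(L)$ ranges. The boundedly many remaining $j$ contribute $O(L)$ by the trivial bound.
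\end{proof}

\textit{Condition \textup{(C2)}.} The variables
\[\big(\hat a_{k+1}-\E[\hat a_{k+1}\mid\F_k]\big)\big(V(t_k)-\tfrac16\big)\]
are martingale differences, and their sum has variance $O(\varepsilon L^2)$. By \eqref{cond}, there is a continuous function $g$ such that, uniformly,
\[\E[\hat a_{k+1}\mid\F_k]=(1+y_k)\log(\varepsilon L)+g(y_k)+o(1).\]
The first term contributes $o_\P(L)$ by Lemma \ref{cancel}. The second does so by Lemma \ref{equi} and \eqref{fourier}.

\textit{Condition \textup{(C3)}.} Let $\varrho$ be $\F_{k_0}$-measurable. The factors with $k<k_0$ equal one outside an event of measure $o(1)$, so we omit them. By \eqref{cond}, uniformly in $k$,
\[\bar\zeta_k:=\E[\zeta_k\mid\F_k]=\frac{1+y_k}L\int_\varepsilon^{1/\varepsilon}(e^{ixf_k(t_k)}-1)\frac{dx}{x^2}+o(1/L).\]
The integral is a continuous function of $t_k$. Use Lemma \ref{equi}, the equidistribution of $y_k$ along each parity, and $\int(1+y)\,d\mu(y)=1/\log2$. They give $\sum_k\bar\zeta_k\to\Lambda_\varepsilon$ in measure.

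As $\bar\zeta_k=O_\varepsilon(1/L)$, the product $\Pi=\prod_k(1+\bar\zeta_k)$ is bounded away from zero and infinity in modulus, and tends to $e^{\Lambda_\varepsilon}$ in measure. The quotient $\Pi^{-1}\prod_k(1+\zeta_k)$ is therefore bounded. It is the terminal value of a martingale that starts from one at time $k_0$, so its integral against $\varrho$ is one. This proves (C3).

\smallskip
On $\Omega$ we have $M_{q_n}(r)\le M_N(r)\le M_{q_{n'}}(r)$, and likewise for $-m_N(r)$. Also $R_K(-r)=R_K(r)$, because $r$ is irrational. Corollary \ref{formulas}, Lemma \ref{scales} and Proposition \ref{stable} now give
\[M_N(r)=A_n^0(r)+o_\P(L),\qquad-m_N(r)=A_n^1(r)+o_\P(L),\]
and the theorem follows from \eqref{marked}. \qed

\end{document}
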